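\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tF}{\mathrm F}
\newcommand{\tU}{\mathrm U}
\newcommand{\tR}{\mathrm R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Arctic curves with optimal error]{Arctic curves for paths with arbitrary starting points: a finite size theorem with optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an arctic curve theorem for $n+1$ non-intersecting lattice paths that holds at finite size, with absolute constants, for every choice of starting points on a line. With high probability, the non-frozen part of the associated tiling is within Hausdorff distance $O(\sqrt{n\log n})$ of an explicit set, obtained from the parametric curve of Di Francesco and Guitter. This order cannot be improved. The main step is that the mean height function always differs from the limit shape by at most $4/5$. We deduce the scaling limit of the frozen region for arbitrary distributions of starting points, outliers included.
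\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A uniformly random tiling of a large domain is often ordered near the boundary and disordered in the middle, the two regimes being separated by an \emph{arctic curve} \cite{JPS,CEP}. The variational principle \cite{CKP} gives the limit shape of the height function. It does not see a few stray paths crossing an ordered region, so finer estimates are needed to locate the part of the tiling that is actually frozen.

Di Francesco and Guitter \cite{DG} studied non-intersecting paths started at positions $a_i\sim n\alpha(i/n)$ on a line, with $\alpha$ piecewise differentiable. Using the heuristic tangent method of Colomo and Sportiello \cite{CS}, they found the arctic curve
\begin{equation}\label{curve}
X(t)=t-\frac{x(t)(1-x(t))}{x'(t)},\qquad Y(t)=\frac{(1-x(t))^2}{x'(t)},
\end{equation}
where $x(t)=\exp\big(-\int_0^1\frac{du}{t-\alpha(u)}\big)$ and $t\notin(0,\alpha(1))$. They conjectured further arcs above gaps and packed intervals, which Debin and Ruelle \cite{DR} derived by the same method.

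Rigorous results come from the correlation kernel. Petrov \cite{Pe} treated a fixed number of packed intervals. For a general limiting distribution, Duse and Metcalfe obtained the analytic arcs \cite{DM1}, described singular parts of the boundary under additional hypotheses \cite{DM2}, and proved convergence to the Airy kernel at typical edge points, under conditions on the approximating sequences \cite{DM3}. Collins and Metcalfe \cite{CM} bounded the probability of outliers in a continuous analogue. For strips and polygons whose limit shape satisfies suitable assumptions, the arctic boundary is known to within $n^{1/3+\delta}$ and the height to within $n^\delta$ \cite{Hu1,AH}; see also \cite{HYZ,Hu2}. All these results are asymptotic, with constants that depend on a limiting shape.

Here we assume nothing about the starting points, and we take no limit. Given integers $0=a_0<\dots<a_n$, put $N=n+1$ and use \eqref{curve} with
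\begin{equation}\label{xfinite}
x(t)=\prod_{i=0}^n\frac{t-a_i-\frac12}{t-a_i+\frac12}.
\end{equation}
Let $E$ be the set of zeros and poles of $x$. Let $\cF$ be the union, over $t\in\R\setminus E$, of the open tangent segments from $(t,0)$ to $(X(t),Y(t))$, and let $\Gamma$ be the complement of $\cF$ in the strip $0<Y<N$. Let $\cD$ be the random set of \emph{defects}, the points of the strip where tiles of different types meet. Our main result (Theorem \ref{main}) is that, with absolute constants $C,c>0$ and for all $r>0$,
\begin{equation}\label{mainresult}
\PP\big(\mathrm{dist}_{\rm Hausdorff}(\cD,\Gamma)>r\big)\le CN^3e^{-cr^2/N}.
\end{equation}
The distance is therefore $O(\sqrt{n\log n})$, whatever the number, size and spacing of the gaps. This order is attained, logarithm included (Theorem \ref{optimal}), so the exponent $1/3$ of regular shapes does not persist in general. The proof rests on a second uniform bound (Theorem \ref{mean}): at every vertex, the height function $h$ and the limit shape $h^*$ satisfy
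\begin{equation}\label{meanintro}
|\EE h-h^*|\le 4/5 .
\end{equation}
It matters that the constant is smaller than $1$, since this lets us locate every individual path.

The plan is the following. Section \ref{model} defines the model, and Section \ref{geometry} builds the limit shape from the tangent lines. Section \ref{meansec} proves \eqref{meanintro}. Section \ref{fluct} bounds the fluctuations of one path and proves \eqref{mainresult}. Section \ref{limits} treats scaling limits and describes the boundary of the liquid region for an arbitrary distribution. Section \ref{examples} contains examples, among them the one showing optimality, and Section \ref{conclusion} some final comments.

\section{The model and its height functions}\label{model}

\subsection{Paths and tiles}
We choose uniformly at random $N$ vertex-disjoint paths with north and west steps, path $i$ going from $(a_i,0)$ to $(0,i)$. Let $y_i^0=a_i$, and let $y_i^k$ be the abscissa of the $k$-th north step of path $i$. Non-intersection means that
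\[
y_{i-1}^k<y_i^{k+1}\le y_i^k .
\]
We call $y^k=(y_k^k,\dots,y_n^k)$ \emph{row} $k$. The \emph{vertices} are the points of $(\Z+\frac12)\times\Z$, and for $0\le k\le N$ the height function is
\[
h(X,k)=\#\{i: y_i^k>X\}.
\]
We set $h(X,k)=h(X,0)$ for $k<0$ and $h(X,k)=0$ for $k>N$. Thus $0\le h\le N$, and $h$ is deterministic outside the strip $\Sigma=\{0<Y<N\}$. Configurations correspond bijectively to functions with these outer values that drop by $0$ or $1$ along each step $(1,0)$, $(0,1)$, $(1,1)$. This last condition is preserved by pointwise minima and maxima.

Extend $h$ linearly to the triangles formed by these steps. Its gradient is $(0,0)$, $(0,-1)$ or $(-1,0)$. The three cases are the front, upper and right tiles of \cite{DG}, of \emph{types} $\tF,\tU,\tR$. The tiling is continued by $\tU$ tiles on the left and $\tF$ tiles on the right.

\subsection{Three families of level lines}
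Put
\begin{gather*}
h_\tF=h,\qquad h_\tU=h+Y,\qquad h_\tR=h+X+\tfrac12,\\
e_\tF=(-1,-1),\qquad e_\tU=(0,1),\qquad e_\tR=(1,0).
\end{gather*}
The function $h_\tau$ is an integer at vertices and is constant on tiles of type $\tau$. Its half-integer level lines form the three path families of \cite{DG}. The defect set $\cD$ consists of the points of $\Sigma$ near which no $h_\tau$ is constant. If $\rho_\tau$ is the indicator of the tiles of type $\tau$, then
\begin{equation}\label{grad}
\partial_{e_{\tau'}}h_\tau=\delta_{\tau\tau'}-\rho_{\tau'}.
\end{equation}
For fixed $\tau$, write $P\preceq P'$ if $P'-P$ is a nonnegative combination of the two vectors $-e_{\tau'}$, $\tau'\ne\tau$. These form a lattice basis with sum $e_\tau$, and $h_\tau$ is nondecreasing for $\preceq$.

\section{Tangent lines and limit shape}\label{geometry}

\subsection{A fixed point equation}\label{fixedsec}
In this subsection $\mu$ is any compactly supported measure of mass $N>0$ with density at most $1$. On the upper half-plane $\HH$, set
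\[
x(z)=\exp\Big(-\int\frac{\mu(dv)}{z-v}\Big),\qquad s(z)=\frac{x(z)}{1-x(z)} .
\]
As $0<\arg x<\pi$, both functions map $\HH$ to itself. Near infinity $s$ is real on $\R$ and $s(z)=z/N+O(1)$. Hence
\[
s(z)=\frac zN+s_0+\int\frac{\sigma(dv)}{v-z}
\]
with $s_0$ real and $\sigma$ a finite positive measure of compact support. For $\im z\ge0$ define $Y(z)\in[0,N]$ by
\begin{equation}\label{Yz}
\frac1{Y(z)}=\frac1N+\int\frac{\sigma(dv)}{|v-z|^2}.
\end{equation}
If $Y(z)>0$, the integral for $s(z)$ converges, even for real $z$, and $X(z)=z-Y(z)s(z)$ is real. For real $t\notin\supp\sigma$ we have $Y(t)=1/s'(t)$, and we recover \eqref{curve}.

The next lemma is the description of subordination functions by fixed points, familiar from free convolution \cite{BB,BBH}.

\begin{lemma}\label{fixed}
For each $P=(X,Y)\in\Sigma$ there is exactly one $\omega=\omega(P)\in\HH\cup\R$ with
\[
\omega=X+Ys(\omega),\qquad Y(\omega)\ge Y .
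\]
It depends continuously on $P$.
\end{lemma}

\begin{proof}
By the Denjoy--Wolff theorem, a holomorphic self-map of $\HH$ other than the identity has exactly one point that is either an interior fixed point, or a boundary fixed point with angular derivative at most $1$. For $z\mapsto X+Ys(z)$, the angular derivative is $N/Y>1$ at infinity and $Y/Y(t)$ at a real $t$. An interior fixed point has $Y(\omega)=Y$. This gives existence and uniqueness.

The point $\omega(P)$ is locally bounded. The function $Y(z)$ is upper semicontinuous by Fatou's lemma, and $|s(z)-s(z')|\le|z-z'|/\sqrt{Y(z)Y(z')}$ by Cauchy--Schwarz. So every limit point of $\omega(P')$ as $P'\to P$ satisfies the two conditions at $P$.
\end{proof}

The \emph{liquid region} is the open set $\cL=\{P:\omega(P)\in\HH\}$. On it $|Ys'(\omega)|<1$, so $\omega$ is smooth there. The rest of $\Sigma$ is the disjoint union of the segments
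\[
T_t=\{(t-Ys(t),Y):0<Y\le Y(t)\}\cap\Sigma,\qquad t\in\R .
\]
Call a closed set $E\subset\R$ \emph{admissible} if the density of $\mu$ is identically $0$ or identically $1$ on each component of $\R\setminus E$. There $x$ is real analytic, positive in the first case and negative in the second. The \emph{frozen region} is
\[
\cF(\mu,E)=\{P\in\Sigma:\ \omega(P)=t\in\R\setminus E,\ Y<Y(t)\}.
\]
It is open by the implicit function theorem. We give its points the type $\tF$, $\tR$ or $\tU$ according as $t-X=Ys(t)$ lies in $(0,\infty)$, $(-Y,0)$ or $(-\infty,-Y)$. Type $\tR$ corresponds to density $1$ at $t$, and the other two to density $0$.

\subsection{The limit shape of a finite sequence}
Until Section \ref{limits}, $\mu$ is Lebesgue measure on the union of the cells $[a_i-\frac12,a_i+\frac12]$, and $E$ is the boundary of that union. Then $x$ is given by \eqref{xfinite}, and $\cF=\cF(\mu,E)$. The complement of $\cL\cup\cF$ in $\Sigma$ consists of the algebraic curve \eqref{curve} and the finitely many $T_t$, $t\in E$.

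For $P\in\Sigma$, let $W=[X-Y,X]$ and $\nu=\mu-\mathbf 1_W\,dv$. Put
\[
S^*(z)=\int\log(z-v)\,\nu(dv),\qquad u^*=\frac1\pi\im S^*,\qquad h^*(P)=u^*(\omega(P)).
\]
The function $u^*$ is the Poisson integral of $v\mapsto\nu((v,\infty))$, and $h^*$ is continuous. We have
\[
(S^*)'(z)=\log\frac{z-X}{z-X+Y}-\log x(z),
\]
so $\omega$ is a critical point of $S^*$ when $P\in\cL\cup\cF$. If $P\in\cF$, then $\nu$ vanishes near $t=\omega$, and
\begin{equation}\label{second}
(S^*)''(t)=\frac{1/Y-s'(t)}{s(t)(1+s(t))}
\end{equation}
is positive for $t\notin W$ and negative for $t\in W$.

Define $h^*_\tau$ from $h^*$ as in Section \ref{model}. Since $\omega$ is critical, differentiation shows that $h^*_\tau$ satisfies \eqref{grad} on $\cL\cup\cF$. Here $\rho_\tU,\rho_\tR,\rho_\tF$ are now the harmonic measures, seen from $\omega$, of the intervals
\[
I_\tU=(-\infty,X-Y),\qquad I_\tR=W,\qquad I_\tF=(X,\infty).
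\]
So $h^*$ is Lipschitz and $h^*_\tau$ is nondecreasing for $\preceq$. On the part of $\cF$ of type $\tau$, the function $h^*_\tau$ equals $\mu((t,\infty))$ if $\tau\neq\tR$, and $\mu((t,\infty))+t+\frac12$ if $\tau=\tR$. In each case it is a locally constant integer.

Conversely, no $h^*_\tau$ is constant near a point of $\Gamma=\Sigma\setminus\cF$. Indeed, all $\rho_\tau$ are less than $1$ on $\cL$. A point of the curve is a limit of liquid points $(X(z),Y(z))$, $z\in\HH$. Finally, at $t\in E$ the function $s$ increases through $0$ or $-1$, so $T_t$ separates two different types.

We shall need to know that $h^*$ is the height of a mountain pass.

\begin{lemma}\label{pass}
Let $P\in\Sigma$ and $\varepsilon>0$. There is a path through $\HH$ from $X$ to a real point far to the left, along which $u^*\ge h^*(P)-\varepsilon$. There is also one from $X-Y$ to a real point far to the right, along which $u^*\le h^*(P)+\varepsilon$. In particular
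\begin{equation}\label{trivial}
\max\big(0,\mu((X-Y,\infty))-Y\big)\le h^*(P)\le\min\big(\mu((X,\infty)),N-Y\big).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $P\in\cL\cup\cF$. Put $c=h^*(P)$. Close up the half-plane into a disc by adding a half-circle at infinity, on which $u^*=(N-Y)\arg z/\pi$. Then $u^*$ is continuous on the disc. It is monotone on the four boundary arcs between the \emph{peaks} $-\infty$, $X$ and the \emph{valleys} $X-Y$, $+\infty$. By the maximum principle, a point with $u^*>c$ can be joined within $\{u^*>c\}$ to the boundary, hence to a peak. Likewise a point with $u^*<c$ can be joined to a valley.

There are four arcs leaving $\omega$ that are alternately high ($u^*\ge c$) and low ($u^*\le c$). If $\omega\in\HH$, take them in four consecutive sectors in which $u^*-c$ has alternating signs. If $\omega=t$ is real, there are two such sectors, and we add the real intervals from $t$ to the adjacent peak and valley. By \eqref{second}, for $t\notin W$ the order from left to right is: high interval, low sector, high sector, low interval. For $t\in W$ it is reversed.

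Continue the high arcs to peaks and the low arcs to valleys. If both high arcs reached the same peak, we would get a Jordan curve in $\{u^*\ge c\}$ enclosing a sector where $u^*<c$, against the minimum principle. So they connect the two peaks. Similarly the low arcs connect the two valleys. A small perturbation gives the stated paths, and \eqref{trivial} follows by evaluating $u^*$ at their endpoints.
\end{proof}

By \eqref{trivial}, setting $h^*=h$ outside $\Sigma$ extends $h^*$ continuously to the plane.

\subsection{Level lines are never far apart}
The next lemma uses the fact that $\mu$ is made of unit cells.

\begin{lemma}\label{speed}
For every point $P$ of the plane and every $\tau$,
\[
h_\tau^*(P-12\sqrt Ne_\tau)\le\lfloor h^*_\tau(P)\rfloor,\qquad
h_\tau^*(P+12\sqrt Ne_\tau)\ge\lceil h^*_\tau(P)\rceil .
\]
\end{lemma}

\begin{proof}
Let $\delta=\mathrm{dist}(h^*_\tau,\Z)$ and $\epsilon=1-\rho_\tau=\partial_{e_\tau}h^*_\tau$. We claim that almost everywhere
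\begin{equation}\label{deltaeps}
\delta\le16N\epsilon^2 .
\end{equation}
In $\cF$ and outside $\Sigma$, either $\epsilon=1$ or $\delta=0$. So let $P\in\cL$ and $\omega=t+i\beta$. We may assume $\epsilon\le\frac14$, which forces $t\in I_\tau$.

Put $\vartheta(v)=\arg(\omega-v)$ and $\kappa=\min(\rho_\tR,1-\rho_\tR)$. The equation $(S^*)'(\omega)=0$ says that
\[
\int\sin\vartheta\cos\vartheta\,d\nu=\int\sin^2\vartheta\,d\nu=0 .
\]
As $\sin^2\vartheta\,dv=\beta\,d\vartheta$, the second identity says that $\supp\mu$ has the same harmonic measure $\rho_\tR$ as $W$. Hence $\int\sin^2\vartheta\,d|\nu|\le2\pi\beta\kappa$. The first identity and the elementary bound
\[
|\vartheta-\sin\vartheta\cos\vartheta-\pi\mathbf 1_{\vartheta>\pi/2}|\le\tfrac\pi2\sin^2\vartheta\qquad(0<\vartheta<\pi)
\]
now give $|h^*(P)-\nu((t,\infty))|\le\pi\beta\kappa$. Thus $h^*_\tau(P)$ is within $\pi\beta\kappa$ of $\mu((t,\infty))$ if $\tau\ne\tR$, and of $\mu((t,\infty))+t+\frac12$ if $\tau=\tR$.

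This number is an integer unless $t$ lies in an occupied cell (for $\tau\ne\tR$) or in an empty cell (for $\tau=\tR$). Such a cell has harmonic measure at most $\kappa$, and at least $\frac1\pi\arctan(1/\beta)$. In that case $1/\beta\le\tan\pi\kappa\le4\kappa$, so $\pi\beta\kappa>\frac12$. In all cases, therefore, $\delta\le\pi\beta\kappa$.

The triangle with vertices $X-Y$, $X$, $\omega$ has angles $\pi\rho_\tU,\pi\rho_\tF,\pi\rho_\tR$ and height $\beta$. Hence
\[
\pi\beta\kappa\le\tfrac\pi2\beta\sin\pi\rho_\tR=\tfrac\pi2Y\sin\pi\rho_\tU\sin\pi\rho_\tF\le\tfrac{\pi^3}2N\epsilon^2,
\]
which proves \eqref{deltaeps}.

Wherever $\delta>0$, the function $\sqrt\delta$ thus varies in the direction $e_\tau$ at speed at least $1/(8\sqrt N)$. So on almost every line in this direction, $h_\tau^*$ passes from one integer to the next in time at most $8\sqrt{2N}<12\sqrt N$. By continuity this holds on every line.
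\end{proof}

\section{The mean height: the first ingredient}\label{meansec}

\begin{thm}\label{mean}
For every sequence of starting points and every vertex $V$,
\[
|\EE h(V)-h^*(V)|\le4/5 .
\]
\end{thm}

Fix $V=(X,k)$ with $0<k<N$. Let $A_-$ and $A_+$ be the sets of starting points to the left and to the right of $W=[X-k,X]$. Let $B$ be the set of integers in $W$ that are not starting points, and put $p=|A_+|$. The function $h$ also satisfies \eqref{trivial}, which reads
\[
\max(0,p-|B|)\le h(V)\le\min(p,N-k).
\]
Since $|A_-|+p-|B|=N-k$, the two bounds coincide if one of the three sets is empty. We assume from now on that none is, and set
\[
\Pi(z)=\prod_i(z-a_i),\qquad Q(z)=\prod_{j\in W\cap\Z}(z-j),\qquad G=\Pi/Q .
\]
The zeros of $G$ form the set $A_-\cup A_+$, and its poles form $B\cup\{\infty\}$.

\subsection{An exact formula}
The following is a summed form of the kernel of \cite{Pe,DM1}. We give a direct derivation.

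\begin{lemma}\label{exact}
With $g_0(z)=\sum_{b\in B}\Res_bG/(z-b)$, we have
\[
\EE h(V)=p-\sum_{a\in A_+}\frac{g_0'(a)}{G'(a)} .
\]
\end{lemma}

\begin{proof}
There are $q_j(a)=\binom{a+j}j$ paths from $(a,0)$ to $(0,j)$. With $\nabla q(z)=q(z)-q(z-1)$, the number of those having a $k$-th north step to the right of $X$ is $(Tq_j)(a)$, where
\[
(Tq)(a)=\sum_{X<y\le a}\binom{a-y+k-1}{k-1}(\nabla^kq)(y).
\]
Give these steps the weight $\lambda$ in the Lindstr\"om--Gessel--Viennot determinant \cite{GV}, and differentiate at $\lambda=1$. This gives
\[
\EE h(V)=\mathrm{tr}\big([q_j(a_i)]^{-1}[Tq_j(a_i)]\big).
\]
In the Lagrange basis $\ell_a(z)=\Pi(z)/(\Pi'(a)(z-a))$ of polynomials of degree at most $n$, the trace is $\sum_{a\in A_+}(T\ell_a)(a)$.

For integers $a>X$, $(Tq)(a)$ is the value at $a$ of $q$ minus its interpolation polynomial on $W\cap\Z$. Indeed, both vanish on $W\cap\Z$ and have the same $k$-th difference to the right of $X$. Therefore
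\[
(T\ell_a)(a)=1-\sum_{b\in B}\frac{\ell_a(b)Q(a)}{Q'(b)(a-b)}=1+\sum_{b\in B}\frac{\Res_bG}{G'(a)(a-b)^2}.\qedhere
\]
\end{proof}

\subsection{A square root of the action}
On $\HH$, let
\[
S(z)=\sum_{a\in A_-\cup A_+}\log(z-a)-\sum_{b\in B}\log(z-b),\qquad u=\frac1\pi\im S .
\]
The zeros and poles of $G$ cut $\R$ into \emph{gaps}, on each of which $u$ is a constant integer. A gap is \emph{inner} if both its ends belong to the same one of $A_-,B,A_+$. There are four \emph{outer} gaps, on which $u$ equals $N-k$, $p-|B|$, $p$, $0$ from left to right. The boundary values of $u^*$ interpolate those of $u$ linearly across each cell, so
\begin{equation}\label{half}
|u-u^*|\le\tfrac12\quad\text{on }\HH .
\end{equation}

\begin{lemma}\label{root}
There are a number $\zeta$ and a holomorphic function $\phi$ on $\HH$ with $\phi^2=S-\zeta$, and choices of signs $\xi=\pm\re\phi$, $\eta=\pm\im\phi$, such that
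\begin{gather*}
\eta\to+\infty\ \text{at }A_+,\qquad \eta\to-\infty\ \text{at }A_-,\\
\xi\to+\infty\ \text{at }B,\qquad \xi\to-\infty\ \text{at }\infty .
\end{gather*}
Moreover $S$ takes each value at most twice, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $\im w\notin\pi\Z$. By the argument principle, the number of solutions of $S=w$ in $\HH$ does not depend on $\re w$. Letting $\re w\to-\infty$, we see that it is the number of zeros of $G$ at which $u$ jumps across $\im w/\pi$. There is at most one in $A_-$ and one in $A_+$. As $S$ is an open map, the last assertion follows for all $w$.

Next we count critical points, as in \cite{Pe,DM1}. The rational function $S'$ has $|A_-|+|A_+|+|B|-1$ zeros, which is two more than the number of inner gaps. Each inner gap contains an odd number of them, and each outer gap an even number. So there are two cases.
\begin{itemize}
\item[(1)] $S'$ has a zero $z_0\in\HH$. We put $\zeta=S(z_0)$.
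\item[(2)] Some gap $J$ contains both extra zeros. Then we can choose a critical value $\zeta$ that $S$ takes at least three times on $J$, with multiplicity.
\end{itemize}

Consider the upper and lower halves of a small disc centred at $\zeta$. When $z$ passes above a real zero of $S-\zeta$ of order $j$, the argument of $S-\zeta$ decreases by $j\pi$, and $S$ sweeps $j$ half-discs, alternately upper and lower. So in both cases one half-disc is covered twice by points near $z_0$ or $J$, with arguments differing by $2\pi$. No other point of $\HH$ can be mapped into this half-disc. It follows that $S-\zeta$ has exactly one double zero in $\HH$ in case (1), and no zero in case (2). Hence $\phi=\sqrt{S-\zeta}$ is holomorphic, and it takes values in two opposite open quadrants.

Since $\re\phi\,\im\phi$ is bounded, $\im\phi\to\pm\infty$ at each zero of $G$ and $\re\phi\to\pm\infty$ at each pole. Take a horizontal line through the doubly covered half-disc, with imaginary part not in $\pi\Z$. Its preimage consists of two arcs, each running from a zero of $G$ to a pole, and $\phi$ lies in opposite quadrants on them. So both signs occur among the zeros, and both signs occur among the poles.

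It remains to show that the two ends of an inner gap $J'$ carry the same sign. If $\im S\ne\im\zeta$ on $J'$, then $\phi$ stays in one quadrant along $J'$. Otherwise $S-\zeta$ is real on $J'$ and has an even number of zeros there. If $J'\ne J$ it has none, since two zeros would sweep both half-discs. If $J'=J$ it has exactly four, since five would sweep a half-disc three times. So $\arg\phi$ changes by $0$ or $-2\pi$ along $J'$.
\end{proof}

Put $h^\circ=\im\zeta/\pi$, so that
\[
|u-h^\circ|=\tfrac2\pi|\xi\eta|,\qquad\log|G|=\re\zeta+\xi^2-\eta^2 .
\]
On each outer gap, either $u=h^\circ$ or the signs of $(\xi,\eta)$ are constant. From left to right these signs are $(-,-)$, $(+,-)$, $(+,+)$, $(-,+)$. The points $X-k$ and $X$ lie in the second and third outer gaps. So each of the two paths of Lemma \ref{pass} contains a point where $u=h^\circ$. With \eqref{half} this gives
\begin{equation}\label{circstar}
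|h^\circ-h^*(V)|\le\tfrac12 .
\end{equation}

\subsection{A uniform saddle point estimate}
We replace the contours of steepest descent by cutoff functions, in the spirit of the $\bar\partial$ method \cite{MM}. The errors are then Dirichlet integrals. These are conformally invariant, so they can be computed in the variable $\phi$, where the starting points no longer appear.

\begin{proof}[Proof of Theorem \ref{mean}]
By \eqref{circstar} it suffices to show that $|\EE h(V)-h^\circ|\le\frac3{10}$.

Let $\theta(y)=\min(1,\max(0,y+\frac12))$. Put $\chi=\theta(\eta)$ and $\psi=\theta(\xi)$, and extend both to the lower half-plane by $z\mapsto\bar z$. Away from the zeros and poles of $G$, they are continuous with locally square integrable gradients, because $\phi$ has at worst square root singularities on $\R$. We have $\chi=1$ near $A_+$, $\chi=0$ near $A_-$, $\psi=1$ near $B$ and $\psi=0$ near $\infty$. At a zero $a$ of $G$ we have $\psi\to\frac12$ and $|\nabla\psi|\le|S'/2\phi|=o(1/|z-a|)$.

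The function $g=\psi G-g_0$ has no poles, and it is holomorphic and $O(1/z)$ near infinity. Integration by parts therefore gives, in $L^2(\mathbb C)$,
\begin{equation}\label{beurling}
\|\partial g\|=\|\bar\partial g\|=\|G\,\bar\partial\psi\| .
\end{equation}

Apply Stokes' formula to $\Omega=(\chi/G)\,dg$, outside small discs around the zeros and poles of $G$. With $dA$ the area element,
\[
d\Omega=-2i\Big(\partial\chi\,\bar\partial\psi-\frac{\bar\partial\chi}G\,\partial g\Big)dA-\chi\,dS\wedge d\psi .
\]
The circles around the poles, including $\infty$, contribute nothing in the limit. Near a zero $a$ we have $\Omega=\chi(a)(d\psi+\psi\,dS-g_0'\,dz/G)$, so
\[
\oint\Omega\to2\pi i\,\chi(a)\Big(\frac12-\frac{g_0'(a)}{G'(a)}\Big).
\]
By Lemma \ref{exact}, these add up to $2\pi i(\EE h(V)-p/2)$. Divide Stokes' formula by $-2\pi i$ and take real parts. Since $\re(\partial\chi\,\bar\partial\psi)=\frac14\nabla\chi\cdot\nabla\psi=0$, we obtain
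\begin{equation}\label{stokes}
\EE h(V)-\frac p2=\int_\HH\chi\,du\wedge d\psi-\frac1\pi\re\int_{\mathbb C}\frac{\bar\partial\chi}G\,\partial g\,dA ,
\end{equation}
where the first integral is a limit as the discs shrink.

By Lemma \ref{root}, any two opposite values have together at most two preimages under $\phi$. So for every $f\ge0$ with $f(-\xi,-\eta)=f(\xi,\eta)$,
\begin{equation}\label{area}
\int_\HH f(\xi,\eta)|\phi'|^2dA\le\int_{\R^2}f\,d\xi\,d\eta .
\end{equation}
In particular $e^{2\re\zeta}\|\bar\partial\chi/G\|^2$ and $e^{-2\re\zeta}\|G\bar\partial\psi\|^2$ are both at most
\[
\frac12\int_\R e^{-2y^2}dy\int_{-1/2}^{1/2}e^{2y^2}dy=0.7488\ldots<\frac34 .
\]
By \eqref{beurling}, the last term of \eqref{stokes} is at most $3/(4\pi)$ in absolute value.

For the other term, use Stokes' formula on $\HH$. The small half-circles contribute nothing, so
\[
\int_\HH\chi\,du\wedge d\psi=\int_\R(u-h^\circ)\chi\,d\psi-\int_\HH(u-h^\circ)\,d\chi\wedge d\psi .
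\]
By \eqref{area}, the last integral is at most $\frac2\pi\int_{[-1/2,1/2]^2}|\xi\eta|=1/(8\pi)$ in absolute value.

Consider now the integral over $\R$. Gaps where $u=h^\circ$ contribute $0$. On any other gap $\phi$ moves along a branch of a hyperbola, so $\chi\,d\psi$ is a form in the single variable $\xi$, and only the endpoints matter. Inner gaps thus contribute $0$. On an outer gap, replace $\chi$ by its value at the end of the gap lying in $A_-\cup A_+$. Since
\[
\tfrac2\pi|\xi\eta|\max(0,\tfrac12-|\eta|)\le\frac{|\xi|}{8\pi},
\]
this costs at most $\int_0^{1/2}\xi\,d\xi/(8\pi)=1/(64\pi)$ per gap. Only the two gaps adjacent to $A_+$ remain, and $\psi$ decreases by $\frac12$ along each of them. They give
\[
-\tfrac12(p-h^\circ)-\tfrac12(0-h^\circ)=h^\circ-\tfrac p2 .
\]
Altogether
\[
|\EE h(V)-h^\circ|\le\frac3{4\pi}+\frac1{8\pi}+\frac4{64\pi}=\frac{15}{16\pi}<\frac3{10}.\qedhere
\]
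\end{proof}

\section{Fluctuations of one path: the second ingredient}\label{fluct}

In this section $C$ and $c$ denote positive absolute constants.

\subsection{A concentration inequality}
Martingale bounds for height functions go back to \cite{CEP}. We apply the method to the position of a level line. The martingale increments are then no longer bounded by a constant, and we control them by a stopping argument of John--Nirenberg type.

We use the following case of the four functions theorem \cite{AD}. Let $\cS,\cS'$ be finite nonempty families of functions such that
\begin{equation}\label{holley}
\min(f,f')\in\cS\quad\text{and}\quad\max(f,f')\in\cS'\qquad\text{for all }f\in\cS,\ f'\in\cS'.
\end{equation}
Then the average of a nondecreasing functional over $\cS$ is at most its average over $\cS'$.

\begin{lemma}\label{conc}
For every type $\tau$, every vertex $V$ and all integers $m$ and $d\ge1$,
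\[
\PP\big(h_\tau(V)\ge m+1\big)\;\PP\big(h_\tau(V+de_\tau)\le m\big)\le2e^{-cd^2/N}.
\]
\end{lemma}

\begin{proof}
The product vanishes if some vertex $V'\notin\Sigma$ satisfies $V\preceq V'\preceq V+de_\tau$, because $h(V')$ is deterministic. So we may assume that the segment from $V$ to $V+de_\tau$ lies in $\Sigma$, and that $d<N$. (For $\tau=\tR$ and $d\ge N$, take for $V'$ the vertex of row $0$ below $V$.) The reflection $(X,Y)\mapsto(a_n-X+Y,Y)$ preserves the class of models and exchanges $\tF$ and $\tU$. We may thus assume $\tau\in\{\tF,\tR\}$. Let
\[
\Lambda=\#\{0\le l\le d: h_\tau(V+le_\tau)\ge m+1\},
\]
a nondecreasing functional of $h_\tau$. The two events are $\Lambda=d+1$ and $\Lambda=0$. It is therefore enough to prove that
\begin{equation}\label{bernstein}
\PP(|\Lambda-\EE\Lambda|\ge r)\le2e^{-cr^2/N}\qquad(0\le r\le N).
\end{equation}

Let $w=(0,1)$, and let $w'=(1,0)$ if $\tau=\tF$ and $w'=(-1,0)$ if $\tau=\tR$. Both steps satisfy $-e_\tau\preceq w,w'\preceq0$. So replacing $h_\tau$ by $h_\tau(\cdot+w)$ or $h_\tau(\cdot+w')$ lowers the function, and lowers $\Lambda$ by at most $1$.

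Condition on the rows up to $j$. The possible values $z$ of row $j+1$ form the box $y_{i-1}^j<z_i\le y_i^j$. Let $\Phi(z)$ be the conditional mean of $\Lambda$ given also $y^{j+1}=z$. By \eqref{holley}, $\Phi$ is nondecreasing. We claim two more properties.
\begin{itemize}
\item[(a)] If $z'$ is obtained from $z$ by lowering one coordinate by $1$, then $\Phi(z')\ge\Phi(z)-1$.
\item[(b)] If $z^-\le z$ are in the box, the conditional mean of $\Lambda$ given $z^-\le y^{j+1}\le z$ is at least $\Phi(z)-1$.
\end{itemize}

For (a), let $\cS$ consist of the functions $h_\tau(\cdot+w')$ with $y^{j+1}=z$, and $\cS'$ of the functions $h_\tau$ with $y^{j+1}=z'$. Both families are defined by prescribing the values on the rows $\le j+1$ and $\ge N$. Before the shift, the prescribed values differ at a single vertex. So at any vertex $V'$ of these rows they agree at $V'$ or at $V'+w'$. Hence $f\le f'$ on these rows, and \eqref{holley} holds.

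For (b), let $\cS$ consist of the functions $h_\tau(\cdot+w)$ with $y^{j+1}=z$. This family is defined by its values on the rows $\le j$ and $\ge N-1$. Let $\cS'$ consist of the functions $h_\tau$ with $z^-\le y^{j+1}\le z$. Then $f\le f'$ on the rows $\le j$ and $\ge N-1$. On row $j+1$, the function $f$ is at most the height prescribed by $z$. So \eqref{holley} holds again.

Now reveal row $j+1$ gradually. Start with $z$ at the top corner of the box. For each $i$ in turn, lower $z_i$ by one unit at a time until it equals $y_i^{j+1}$. At each stage, what we know has the form $z^-\le y^{j+1}\le z$. By (a), $\Phi(z)$ decreases by at most $1$ at each step. By (b), its expected future decrease is always at most $1$.

Let $\Delta$ be the total decrease. When the decrease first exceeds $3l$, it is at most $3l+1$, and it then grows by more than $2$ with probability at most $\frac12$. Hence $\PP(\Delta>3l)\le2^{-l}$ for all integers $l\ge0$.

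The martingale $\EE[\Lambda\mid y^0,\dots,y^j]$ has at most $N$ increments, each of the form $\EE\Delta-\Delta$. Their conditional moment generating functions are therefore at most $e^{C\lambda^2}$ for $|\lambda|\le c$. The exponential Markov inequality gives \eqref{bernstein}.
\end{proof}

\subsection{The arctic curve theorem}

\begin{thm}\label{main}
There are absolute constants $C,c>0$ such that the following holds for every $n$, every sequence of starting points and every $r>0$. With probability at least $1-CN^3e^{-cr^2/N}$:
\begin{itemize}
\item[(i)] for every type $\tau$ and every point $P$ of the plane,
\[
h^*_\tau(P-\tfrac r2e_\tau)\le h_\tau(P)\le h^*_\tau(P+\tfrac r2e_\tau);
\]
\item[(ii)] the Hausdorff distance between $\cD$ and $\Gamma$ is at most $r$.
\end{itemize}
\end{thm}

\begin{proof}
Let $d\ge1$ be an integer, $V$ a vertex, and $m+1=\lfloor h^*_\tau(V-de_\tau)\rfloor$. By Theorem \ref{mean}, $\EE h_\tau(V-de_\tau)\ge m+\frac15$. This variable takes its values in an interval of length $N$, so it is at least $m+1$ with probability at least $1/(5N)$. By Lemma \ref{conc}, the first of the inequalities
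\begin{equation}\label{floors}
\lfloor h^*_\tau(V-de_\tau)\rfloor\le h_\tau(V)\le\lceil h^*_\tau(V+de_\tau)\rceil
\end{equation}
then fails with probability at most $\varepsilon=10Ne^{-cd^2/N}$. The second is symmetric.

We may assume $\varepsilon<1$, so that \eqref{floors} never fails outside $\Sigma$. Fix $\tau$, a row $k$ and one of the two inequalities. Each failure event compares $h(X,k)$ with an integer threshold, and only $N$ thresholds give nontrivial events. Events with the same threshold are nested, as $h$ is monotone in $X$. So \eqref{floors} holds at all vertices and for all types with probability at least $1-6N^2\varepsilon$.

For any point $P$ there is a vertex $V$ with $P-e_\tau\preceq V\preceq P$. By \eqref{floors} and Lemma \ref{speed},
\[
h_\tau(P)\ge\lfloor h^*_\tau(P-(d+1)e_\tau)\rfloor\ge h^*_\tau\big(P-(d+1+12\sqrt N)e_\tau\big),
\]
and symmetrically for the upper bound. If $r\ge52\sqrt N$, the choice $d=\lfloor r/4\rfloor$ gives (i). For smaller $r$ the statement is empty once $C$ is large.

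We now deduce (ii) from (i). Let $P\in\Sigma$, and suppose that $h^*_\tau$ equals a constant $m$ on the part of the segment $[P-\frac r2e_\tau,P+\frac r2e_\tau]$ lying in $\Sigma$. Then $h_\tau(P)=m$. Indeed, on each side we use (i) if the segment stays in $\Sigma$. Otherwise we use the monotonicity of $h_\tau$ and the equality $h=h^*$ on $\partial\Sigma$.

If $\mathrm{dist}(P,\Gamma)>r$, the disc of radius $r$ about $P$ meets $\Sigma$ in a connected subset of $\cF$, on which one $h_\tau^*$ is constant. Since $|e_\tau|<2$, the function $h_\tau$ is then constant near $P$, and $P\notin\cD$. Statement (i) is symmetric in $h$ and $h^*$, and $\Gamma$ is the set of points near which no $h^*_\tau$ is constant. So the same argument shows that $\mathrm{dist}(P,\cD)>r$ implies $P\notin\Gamma$.
\end{proof}

\section{Scaling limits for arbitrary distributions}\label{limits}

\subsection{The limiting frozen region}
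Consider sequences of starting points with $a_n=O(n)$, and divide all lengths by $N$. We write $\mu_n,E_n,\cF_n,\cD_n$, and so on, for the rescaled objects, and we use Section \ref{fixedsec} with total mass $1$. The hypotheses of the next theorem always hold along a subsequence.

\begin{thm}\label{limit}
Suppose that $\mu_n\to\mu$ weakly and that $E_n\to E$ in Hausdorff distance. Then $E$ is admissible for $\mu$, and each of the following holds with probability $1-O(e^{-cn})$, where $c>0$ depends on the set considered:
\begin{itemize}
\item[(i)] a given compact subset of $\cF(\mu,E)$ contains no point of $\cD_n$;
\item[(ii)] a given open set meeting $\Sigma\setminus\cF(\mu,E)$ contains a point of $\cD_n$.
\end{itemize}
\end{thm}

\begin{proof}
On an interval at positive distance from $E$, the density of $\mu_n$ is eventually identically $0$ or identically $1$. So the same is true of $\mu$, and $x_n\to x$ uniformly on a complex neighbourhood of the interval. By Theorem \ref{main} with $r$ proportional to $n$, it suffices to prove (i) and (ii) for large $n$ with $\Sigma\setminus\cF_n$ in place of $\cD_n$.

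Let $P\in\cF(\mu,E)$ and $t=\omega(P)$. Near $t$ the maps $v\mapsto v-Ys_n(v)$ converge to a map with positive derivative, and this remains true for nearby $Y$. So a fixed neighbourhood of $P$ lies in $\cF_n$ for large $n$. This gives (i).

Conversely, suppose that the disc of radius $\varepsilon$ about $P=(X,Y)\in\Sigma$ lies in $\cF_n$ for infinitely many $n$. The points $t_n=\omega_n(P)$ are bounded, since $s_n(z)=z+O(1)$ uniformly near infinity. Let $t$ be a limit point. Along the horizontal diameter of the disc, $\omega_n$ avoids $E_n$ and has derivative $1/(1-Ys_n')\ge1$. Hence $\mathrm{dist}(t_n,E_n)\ge\varepsilon$ and $t\notin E$. Passing to the limit gives $t=X+Ys(t)$.

The tip $(X_n(t_n),Y_n(t_n))$ of the segment through $P$ is not in $\cF_n$, so it lies outside the disc. As $s_n(t_n)$ is bounded, this gives $Y(t)>Y$. Thus $P\in\cF(\mu,E)$, which proves (ii).
\end{proof}

So the limit is always governed by the tangents to the curve \eqref{curve}, and the right range for the parameter $t$ is $\R\setminus E$.

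\subsection{The boundary of the liquid region}
For irregular $\mu$, the boundary of $\cL$ contains more than the analytic arcs \eqref{curve}. This is the subject of \cite{DM2}. Lemma \ref{fixed} gives a description with no hypothesis on $\mu$. It is the analogue of the descriptions of supports of free convolutions in \cite{Bi,HW}. We exclude only the case $\sigma=0$, in which $\mu$ is a single packed interval and $\cL$ is empty.

\begin{thm}\label{boundary}
For every $\mu$ as in Section \ref{fixedsec} with $\sigma\ne0$,
\[
\partial\cL\cap\Sigma=\{(X(t),Y(t)):t\notin\supp\sigma\}\ \cup\bigcup_{t\in\supp\sigma}T_t .
\]
The segment $T_t$ is nonempty exactly when $\int(v-t)^{-2}\sigma(dv)<\infty$.
\end{thm}

\begin{proof}
Let $P=(X,Y)\in T_t$. Suppose first that $t\notin\supp\sigma$. If $Y<Y(t)$, the implicit function theorem shows that $P$ has a neighbourhood free of liquid points. If $Y=Y(t)$, then $P$ is the limit of the liquid points $(X(z),Y(z))$ as $z\to t$ in $\HH$.

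Now let $t\in\supp\sigma$, and suppose that $P\notin\partial\cL$. On a horizontal segment around $P$, the function $\omega$ is then real, continuous and injective. Its image contains an open interval $I\ni t$, on which $\int(v-t')^{-2}\sigma(dv)\le1/Y$ by \eqref{Yz}. Integrating over $t'\in I$ gives $\sigma(I)=0$, a contradiction. The last assertion is immediate from \eqref{Yz}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Piecewise smooth profiles}
Let $a_i=\lfloor n\alpha(i/n)\rfloor$, where $\alpha$ is increasing and has finitely many $C^1$ pieces, possibly separated by jumps. Suppose that on each piece either $\alpha'\equiv1$ or $\alpha'>1$ almost everywhere. Then $\mu$ is the image of Lebesgue measure under $\alpha$, and $x(t)$ is the function of \cite{DG}. The set $\R\setminus E$ consists of the two outer half-lines, the open intervals skipped by $\alpha$, and the interiors of the images of the maximal intervals where $\alpha$ has slope $1$. Theorem \ref{limit} yields the two main arcs of \cite{DG} and all the arcs conjectured there, as boundaries of regions containing no defect at all.

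\subsection{Outliers and the tangency assumption}
In the previous example, move the last starting point to $\lfloor tn\rfloor$ with $t>\alpha(1)$. This leaves $\mu$ unchanged and adds the point $t$ to $E$. By Theorem \ref{limit}, the limiting defect set gains exactly the segment from $(t,0)$ to its point of tangency with the curve. This is the picture on which the tangent method is based; compare \cite{DGR,Ag}, and \cite{CK} for dents in other domains. If instead $o(n)$ outliers become dense in an interval, the whole sector swept by the corresponding tangents fills with defects. So $\mu$ alone does not determine the frozen region.

\subsection{Sparse holes: the error term is optimal}

\begin{thm}\label{optimal}
There are $c>0$ and sequences of starting points, with $n\to\infty$ and $a_n\sim n$, for which the Hausdorff distance between $\cD$ and $\Gamma$ exceeds $c\sqrt{n\log n}$ with probability tending to $1$.
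\end{thm}

\begin{proof}
Let $M$ be a large even integer and $L=M^4$. Take as starting points all integers in $[0,L-1]$ except $b_j=jM^3$, $1\le j<M$. Then
\[
x(t)=\frac{t-L+\frac12}{t+\frac12}\prod_j\frac{t-b_j+\frac12}{t-b_j-\frac12}.
\]
Let $t\in[L/4,3L/4]$ be at distance at least $\sqrt L$ from every $b_j$. Then $s(t)=t/L-1+O(L^{-1/2})$, and
\[
s'(t)=s(1+s)\frac{x'}x\le\frac{1+o(1)}L+\frac14\sum_j\frac1{(t-b_j)^2-\frac14}\le\frac{5/4+o(1)}L .
\]
So $Y(t)>3L/4$. Let $\ell_j$ be the line $X=b_j+Y(1-b_j/L)$, for $M/4<j<3M/4$. Below height $3L/4$, the region between consecutive lines thus lies in $\cF$ and has type $\tR$, except within distance $O(\sqrt L)$ of the lines. The value of $h^*_\tR$ increases by $1$ from each such region to the next.

The level line of $h_\tR$ starting at $(b_j,0)$ is a path with steps $(0,1)$ and $(1,1)$. By Theorem \ref{main}(i), with probability $1-o(1)$ all these paths with $0.3M\le j\le0.7M$ stay within $O(\sqrt{L\log L})$ of their lines up to height $L/2$.

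Condition on the configuration from height $L/2$ upwards, and on all level lines of $h_\tR$ except those with $M/3\le j\le2M/3$. The remaining paths are independent uniform bridges, conditioned not to meet each other or their neighbours. The lines $\ell_j$ are at horizontal distance at least $M^3/2$ from each other. So by Hoeffding's inequality, for typical conditioning data, the independent bridges all stay within $M^3/10$ of their lines with probability $1-o(1)$. We may therefore treat them as independent.

At height $L/4$ each bridge has a hypergeometric position, with variance of order $L$. By Stirling's formula, for small $c_1>0$ it deviates from its mean by $c_1\sqrt{L\log L}$, in either prescribed direction, with probability at least $L^{-1/8}$. There are about $L^{1/4}/3$ bridges. So with probability $1-o(1)$, one of them is at horizontal distance at least $c_1\sqrt{L\log L}$ from its line. It is bordered by $\tR$ tiles, and so it carries a defect at distance at least $c\sqrt{n\log n}$ from $\Gamma$.
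\end{proof}

\section{Conclusion}\label{conclusion}

The curve \eqref{curve}, computed from the actual starting points, locates the frozen region of every instance of the model to within $O(\sqrt{n\log n})$, and no better uniform order is possible. The scaling limit depends on two data: the distribution $\mu$, which fixes the curve, and the set $E$, which selects its tangents.

Our bound is a worst-case one. For regular shapes, the results of \cite{DM3,Hu1,AH} are finer near the arctic curve, and we do not recover them. We also make no claim that the constant $4/5$ is best possible. Lemma \ref{conc} uses only monotonicity and translations, whereas Theorem \ref{mean} relies on the exact formula. It would be interesting to know whether a bound like \eqref{meanintro} holds for domains with dents on several sides.

\end{document}
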